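# A short proof that the pseudo-circle admits a minimal noninvertible map

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boroński, Kennedy, Liu and Oprocha proved, by a variant of the Denjoy–Rees technique, that the pseudo-circle $P$ admits a minimal noninvertible map. We give a short proof in which the map is defined by one formula. Let $f$ be a minimal homeomorphism of $P$, and let $q\colon P\to P$ collapse one subcontinuum to a point. The sequences that $q$ sends to forward $f$-orbits form a pseudo-circle, and the shift on it is minimal and noninvertible. The same proof works for every pseudo-solenoid.

## 1. Introduction

A continuous self-map $T$ of a compact metric space is *minimal* if every forward orbit is dense. Equivalently, the only nonempty closed set $C$ with $T(C)\subset C$ is the whole space.

The circle admits minimal homeomorphisms but no minimal noninvertible map [2]. Handel [12] constructed a minimal homeomorphism of Bing's pseudo-circle. Bruin, Kolyada and Snoha [9] conjectured that the pseudo-circle, like the circle, has no minimal noninvertible map. Boroński, Kennedy, Liu and Oprocha disproved this.

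**Theorem 1** ([8, Theorem 1.1]). *The pseudo-circle admits a minimal noninvertible map.*

The proof in [8] is, to my knowledge, the only one in the literature. It blows up an orbit of Handel's annulus homeomorphism, using a modification of the Denjoy–Rees technique of Béguin, Crovisier and Le Roux [3]. This requires a simultaneous inductive construction of discs, crooked chains and homeomorphisms. To identify the resulting continuum, it uses Krasinkiewicz's internal composants and a fixed point theorem for invariant composants. Finally it collapses half of the blown-up orbit, using Moore's theorem.

**What is new.** We give a proof that uses none of these tools. The map is the shift on

$$X=\{(x_0,x_1,\dots)\in P^{\mathbb N} : q(x_{n+1})=f(q(x_n))\text{ for all }n\ge0\}, \tag{1}$$

where $f$ is any minimal homeomorphism of $P$ and $q\colon P\to P$ collapses any one nondegenerate proper subcontinuum. Continuity is automatic, there are no convergence estimates, and no special point has to be chosen.

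Apart from textbook topology, we quote only two results, on which [8] also relies: Handel's theorem and Fearnley's uniqueness theorem. We use the latter in its cohomological form. Nothing about Handel's construction is needed, so we obtain a stronger statement.

**Theorem 2.** *Let $P$ be the pseudo-circle, or any pseudo-solenoid, and let $f$ be any minimal homeomorphism of $P$. Then there are a minimal noninvertible map $T\colon P\to P$ and a continuous surjection $\pi\colon P\to P$ with $\pi T=f\pi$. The fibres of $\pi$ are points, except over one backward orbit, where they are arc-like continua.*

Theorem 1 follows by taking Handel's homeomorphism for $f$.

**Credit for ideas.** Blowing up orbits by inverse limits goes back to Aarts and Oversteegen [1]. Boroński, Clark and Oprocha [5] blew up a backward orbit in this way to get minimal noninvertible maps on spaces carrying minimal flows. Related constructions appear in [4, 10]. Formula (1) is an analogue of the Sturmian coding of an irrational rotation. Lemma 3 below is well known. Lemma 4 is in the spirit of results of Lewis [13] and Maćkowiak [14] on inserting arc-like continua into arc-like continua. Both lemmas are proved here in full.

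## 2. Conventions and quoted results

All maps are continuous, $S^1=\mathbb R/\mathbb Z$, and $\check H^1$ is first Čech cohomology with integer coefficients. A *continuum* is a nonempty compact connected metric space. It is *nondegenerate* if it has more than one point. We write $Z/K$ for the continuum obtained from $Z$ by collapsing a subcontinuum $K$ to a point.

A continuum is *hereditarily indecomposable* (HI) if any two of its subcontinua that meet are nested. A surjection of compact metric spaces is *monotone* if its fibres are connected. Preimages of continua under such a map are continua. Hence **a monotone image of an HI continuum is HI**.

An *$\varepsilon$-map* is a map such that any two points with the same image are less than $\varepsilon$ apart. A continuum is *arc-like* (respectively *circle-like*) if for every $\varepsilon>0$ it has an $\varepsilon$-map onto $[0,1]$ (respectively onto $S^1$). Arc-like continua have the Čech cohomology of a point.

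We call a continuum *circular* if for every $\varepsilon>0$ it has an $\varepsilon$-map *into* $S^1$. Such a continuum is circle-like, arc-like or a point. So it is circle-like whenever $\check H^1\ne0$.

A *pseudo-solenoid* is a circle-like HI continuum with $\check H^1\neq0$. The pseudo-circle is the one with $\check H^1\cong\mathbb Z$.

These are the two quoted results about the pseudo-circle.

- **(H)** (Handel [12].) The pseudo-circle admits a minimal homeomorphism.
- **(F)** (Fearnley [11].) Two circle-like HI continua with isomorphic groups $\check H^1$ are homeomorphic.

We also use three textbook facts.

- **(V)** (Vietoris–Begle [16, §6.9].) A surjection of compact metric spaces whose fibres are points or arc-like continua induces an isomorphism on $\check H^1$.
- **(W)** (Cut wire theorem [15, 5.2].) Let $E',F'$ be closed subsets of a compact metric space in which no continuum meets both. Then the space is a union of disjoint closed sets $E\supset E'$ and $F\supset F'$.
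- **(N)** ([15].) A nondegenerate continuum has nondegenerate proper subcontinua. If it is indecomposable, in particular if it is HI, then they are all nowhere dense.

Finally, we record a compactness remark.

- **(C)** Let $p\colon Z\to Y$ be a map of compact metric spaces, and let $R\subset Z\times Z$ be closed. If $p(z)\ne p(z')$ for all $(z,z')\in R$, then the same holds for $g\circ p$ whenever $g$ is a $\delta$-map on $Y$ with $\delta$ small enough.

Indeed, $d(p(z),p(z'))$ is bounded below on $R$ by a positive constant.

## 3. Collapsing one subcontinuum

In this section $K$ is a nondegenerate proper subcontinuum of a continuum $Z$, and $p\colon Z\to Z/K$ is the quotient map.

**Lemma 3.** *If $Z$ is circular, then $K$ is arc-like and $Z/K$ is circular.*

*Proof.* Let $g\colon Z\to S^1$ be a $\delta$-map. The set $g^{-1}(g(K))$ lies in the $\delta$-neighbourhood of $K$. So for small $\delta$ the continuum $g(K)$ is neither $S^1$ nor a point, and is therefore an arc. Thus $K$ is arc-like.

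Moreover, $g$ induces a map from $Z/K$ to the circle $S^1/g(K)$. Its fibres are $p(g^{-1}(g(K)))$ and the sets $p(g^{-1}(t))$ with $t\notin g(K)$. By uniform continuity of $p$, their diameters tend to $0$ uniformly as $\delta\to0$. ∎

For HI continua the converse holds. The idea is to pull back a fine circle map from $Z/K$. This map fails to be fine only near $K$, and there we replace it by a fine interval map of a neighbourhood of $K$.

**Lemma 4.** *If $Z$ is HI, $K$ is arc-like and $Z/K$ is circular, then $Z$ is circular.*

*Proof.* Fix $\varepsilon>0$. Throughout, $i\in\{0,1\}$.

*(a) An interval map near $K$.* Take an $\varepsilon$-map of $K$ onto $[0,1]$, and extend it to $v\colon Z\to[0,1]$ by Tietze's theorem. By compactness there are an open set $U$ with $K\subset U\ne Z$ and a number $\eta\in(0,\frac12)$ such that
$$z,z'\in U,\quad |v(z)-v(z')|\le\eta\quad\Longrightarrow\quad d(z,z')<\varepsilon .$$
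Compose $v|_U$ with the self-map of $[0,1]$ that is $0$ on $[0,\eta]$, is $1$ on $[1-\eta,1]$, and is affine in between. This gives an $\varepsilon$-map $u\colon U\to[0,1]$. The open sets
$$V_0=U\cap\{v<\eta\},\qquad V_1=U\cap\{v>1-\eta\}$$
both meet $K$, and $u=i$ on $V_i$.

*(b) Separation.* Since $Z$ is HI, a subcontinuum that meets both $K$ and $Z\setminus U$ contains $K$, and so meets $V_i$. Apply (W) in the space $Z\setminus V_i$ to the sets $K\setminus V_i$ and $Z\setminus U$, and then add $K$ to the first piece. We obtain disjoint closed sets $E_i\supset K$ and $F_i\supset Z\setminus U$ with
$$Z=E_i\cup V_i\cup F_i. \tag{2}$$

*(c) A circle map that is fine away from $K$.* Since $F_i$ misses $K$, the map $p$ identifies no point of $F_i$ with any other point. Apply (C) to the closed set
$$R=\bigcup_i\ \{(z,z') : z\in F_i,\text{ and either }z'\in E_i\text{ or }d(z,z')\ge\varepsilon/2\}.$$
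As $Z/K$ is circular, we get a map $h=g\circ p\colon Z\to S^1$ with two properties:

1. $h(E_i)\cap h(F_i)=\emptyset$;
2. every fibre of $h$ that meets $F_i$ has diameter less than $\varepsilon$.

Put
$$B=h(E_0)\cap h(E_1),\qquad D=h(Z\setminus U)\subset h(F_0)\cap h(F_1).$$
These are disjoint nonempty compact sets. If $t\notin B$, then $h^{-1}(t)$ misses some $E_i$. By (2), it then meets $F_i$ or lies in $V_i$. In both cases
$$\operatorname{diam}h^{-1}(t)<\varepsilon\qquad(t\notin B). \tag{3}$$

*(d) Splicing.* By compactness, only finitely many components of $S^1\setminus D$ meet $B$. Write such a component as an interval $(\alpha,\beta)$ with endpoints in $D$. Let $t_0\le t_1$ be the first and last points of $B$ in it.

The interval $[\alpha,t_0]$ meets both of the disjoint closed sets $h(F_0)$ and $h(E_0)$. Being connected, it contains a point $a$ that lies in neither. Then $\alpha<a<t_0$, and $h^{-1}(a)\subset V_0$ by (2). In the same way there is $b\in(t_1,\beta)$ with $h^{-1}(b)\subset V_1$. Also $h^{-1}([a,b])\subset U$, because $[a,b]$ misses $D$.

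We thus have finitely many disjoint arcs $[a,b]$ that cover $B$. For each of them set
$$h'=a+(b-a)u\quad\text{on }h^{-1}([a,b]),$$
and set $h'=h$ elsewhere. The map $h'\colon Z\to S^1$ is continuous, because the two formulas agree on $h^{-1}(a)$ and on $h^{-1}(b)$.

A fibre of $h'$ over a point of one of the arcs lies in a fibre of $u$. Any other fibre of $h'$ equals $h^{-1}(t)$ for some $t\notin B$. By (3), $h'$ is an $\varepsilon$-map. ∎

## 4. Proof of Theorem 2

**Step 1: the construction.** Let $A$ be a nondegenerate proper subcontinuum of $P$. By Lemma 3, $A$ is arc-like and $P/A$ is circular. As a monotone image of $P$, the continuum $P/A$ is HI. By (V), $\check H^1(P/A)\cong\check H^1(P)$. So $P/A$ is homeomorphic to $P$, by (F).

Hence there is a surjection $q\colon P\to P$ whose only nondegenerate fibre is $A=q^{-1}(y_*)$. Define the compact space $X$ by (1), and put
$$T(x_0,x_1,\dots)=(x_1,x_2,\dots),\qquad \pi(x_0,x_1,\dots)=q(x_0).$$
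Then $T\colon X\to X$ and $\pi\colon X\to P$ are continuous, $\pi T=f\pi$, and
$$\pi^{-1}(y)=\prod_{n\ge0}q^{-1}(f^n(y)). \tag{4}$$

Since $f$ is minimal and $P$ is infinite, $f$ has no periodic point. So at most one factor in (4) is $A$, and all the others are points. Thus $\pi^{-1}(y)$ is a copy of $A$ if $y=f^{-n}(y_*)$ for some $n\ge0$, and is a point otherwise.

In particular $\pi$ is a monotone surjection, so $X$ is a continuum. By (V), $\check H^1(X)\cong\check H^1(P)$.

**Step 2: if $C\subset X$ is closed and $L=\pi(C)$ is a nondegenerate continuum, then $C=\pi^{-1}(L)$.**

Let $x\in\pi^{-1}(L)$. If no coordinate of $x$ lies in $A$, then $x$ is the only point of its fibre, so $x\in C$.

Suppose instead that $x_n\in A$. Then $M=q^{-1}(f^n(L))$ is a subcontinuum of $P$ that properly contains $A$. By (N), $M\setminus A$ is dense in $M$.

Let $C_n$ be the set of $n$-th coordinates of points of $C$. Then $q(C_n)=f^n(L)$, so $C_n\supset M\setminus A$. As $C_n$ is compact, $C_n\supset M$. Hence some $x'\in C$ has $x'_n=x_n$. Both $x$ and $x'$ lie in the fibre of $\pi$ over $f^{-n}(y_*)$. By (4), points of this fibre can differ only in the $n$-th coordinate. So $x=x'\in C$.

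**Step 3: $T$ is minimal and noninvertible.**

Let $C\subset X$ be nonempty and closed, with $T(C)\subset C$. Then $f(\pi(C))\subset\pi(C)$, so $\pi(C)=P$. By Step 2, $C=X$. Thus $T$ is minimal.

The fibre $\pi^{-1}(y_*)$ is a copy of $A$, and $T$ maps it to the one-point fibre $\pi^{-1}(f(y_*))$. Thus $T$ is not injective.

**Step 4: $X$ is HI.**

Let $C$ and $C'$ be subcontinua of $X$ that meet. Since $P$ is HI, we may assume $\pi(C')\subset\pi(C)$. If $\pi(C)$ is nondegenerate, then $C'\subset\pi^{-1}(\pi(C))=C$ by Step 2. Otherwise $C$ and $C'$ lie in one fibre of $\pi$. That fibre is a point or a copy of the HI continuum $A$, so again they are nested.

**Step 5: $X$ is circular.**

Let $X_n\subset P^{n+1}$ be the projection of $X$ to the coordinates $0,\dots,n$. The fibres of the projection $X\to X_n$ are products of fibres of $q$. So this projection is monotone, and $X_n$ is an HI continuum.

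The fibre of $X_{n+1}\to X_n$ over $(x_0,\dots,x_n)$ is a copy of $q^{-1}(f(q(x_n)))$. It is nondegenerate exactly when $q(x_k)=f^{k-n-1}(y_*)$ for $k=0,\dots,n$. None of these points is $y_*$, so exactly one point of $X_n$ satisfies this condition. Therefore $X_n$ is homeomorphic to $X_{n+1}/K$, where $K\ne X_{n+1}$ is a copy of $A$. Since $X_0=P$ is circular, Lemma 4 shows inductively that every $X_n$ is circular.

Give $X$ the metric $\sum_k2^{-k}d(x_k,x_k')$, and let $\varepsilon>0$. For large $n$, the projection $X\to X_n$ is an $\varepsilon$-map. By (C), so is its composition with a sufficiently fine map $X_n\to S^1$.

**Conclusion.** The continuum $X$ is circular and HI, and $\check H^1(X)\cong\check H^1(P)\neq0$. By (F), $X$ is homeomorphic to $P$. Together with Steps 1 and 3, this proves Theorem 2. Theorem 1 follows by (H). ∎

## 5. Two consequences

The proof of Theorem 1 is complete, and this section is not needed for it.

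Every pseudo-solenoid admits a minimal homeomorphism ([6, Theorem 9.2]; see also [7]). So Theorem 2 gives the following.

**Corollary 5.** *Every pseudo-solenoid admits a minimal noninvertible map.*

The noninvertible map in [8] is obtained as the restriction of a continuous surjection of the annulus. Our proof bypasses the auxiliary annulus homeomorphism constructed there, but it gives this form of the theorem as well.

**Corollary 6.** *Some continuous surjection of $\mathbb A=S^1\times[0,1]$ has an invariant pseudo-circle on which it is minimal and noninvertible.*

*Proof.* Place the pseudo-circle $P$ in the interior of $\mathbb A$ in the standard way, as a nested intersection of essential annuli. Then the coordinate $\theta\in S^1$ generates the group $\check H^1(P)\cong\mathbb Z$ of homotopy classes of maps $P\to S^1$.

Take $T$ and $\pi$ from Theorem 2. Both $\pi$ and $f$ induce isomorphisms on $\check H^1$, and $\pi T=f\pi$. So $T$ acts on $\check H^1(P)$ as multiplication by some $k=\pm1$. Hence
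$$T(\theta,t)=\bigl(k\theta+w(\theta,t),\ s(\theta,t)\bigr)$$
for some maps $w\colon P\to\mathbb R$ and $s\colon P\to[0,1]$.

By Tietze's theorem, extend $w$ and $s$ to $\mathbb A$ with $w=0$ and $s=t$ on $\partial\mathbb A$. The same formula now extends $T$ to $\mathbb A$. The extension is homotopic, relative to $\partial\mathbb A$, to the homeomorphism $(\theta,t)\mapsto(k\theta,t)$. It therefore has degree $\pm1$ and is onto. ∎
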